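\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{On bodies without electromagnetic backscattering:\\ a converse to the theorems of Weston and Kerker}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A ball with equal relative permittivity and permeability returns no echo to the source of a plane wave, whatever the direction, polarization and frequency. We prove that this property characterizes the ball. The two material constants of a homogeneous body without backscattering must agree, and a Lipschitz body with connected exterior which has no backscattering for infinitely many materials is a ball. A single material suffices if the body is convex of class $C^2$ or has a connected analytic boundary. The first result comes from an identity for the second Born term at complex directions. The second comes from an explicit asymptotic formula at imaginary frequency. A corresponding result is given for graded media.

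\noindent
AMS: 35R30, 78A46, 78A45, 35Q61, 31B20
\end{abstract}

\section{Introduction}

Weston \cite{W} and Wagner and Lynch \cite{WL} found in 1963 a way to hide a body from a monostatic radar. If the relative permittivity and permeability agree, and the body is invariant under a quarter turn about the direction of incidence, then the backscattered field is exactly zero. A ball of such a material is therefore hidden from all directions. This is known as the first Kerker condition, after \cite{KWG}. The sufficient conditions were extended to other self-dual materials in \cite{LSYW} and to rotations of any order at least three in \cite{F}. The effect of breaking the symmetries slightly was studied in \cite{ASRF}.

This paper is concerned with necessity. To our knowledge it has not been decided whether a body other than a ball can be hidden from all directions, even among convex bodies. The usual methods of inverse backscattering do not apply. The uniqueness theorem of Wang \cite{Wa} for nonmagnetic media close to a constant is a perturbation of the first Born term, and this term vanishes identically when the two coefficients agree. High frequency methods such as \cite{MT} use the reflection coefficient at normal incidence, which vanishes too. For the scalar problem, which has no such degeneracy, see \cite{RU}.

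We first fix the setting. Let $\epsilon$ and $\mu$ be real bounded measurable functions on $\R^3$ with positive lower bounds, equal to $1$ outside a ball $\Omega$. The dot product on $\C^3$ is always the bilinear one. For $\omega\in S^2$ and $p\in\C^3$ with $p\cdot\omega=0$, the incident wave is
$$
u^i=(E^i,H^i)=(p,\ \omega\times p)\,e^{ik\omega\cdot x}.
$$
The total field $u=(E,H)$ satisfies
$$
\nabla\times E=ik\mu H,\qquad \nabla\times H=-ik\epsilon E,
$$
and $u-u^i$ is outgoing. We use the standard integral form of this problem (see e.g. \cite{CDS}). Let $S_k$ be convolution with $\Phi_k(x)=e^{ik|x|}/(4\pi|x|)$, and set
\begin{align*}
T_k(P,M)&=\bigl((k^2+\nabla\nabla\cdot)S_kP+ik\nabla\times S_kM,\ \ (k^2+\nabla\nabla\cdot)S_kM-ik\nabla\times S_kP\bigr),\\
Q(E,H)&=\bigl((\epsilon-1)E,\ (\mu-1)H\bigr).
\end{align*}
The equation is
\begin{equation}\label{LS}
u=u^i+T_kQu\quad\text{in }L^2(\Omega)^6.
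\end{equation}
By Lemma \ref{cont} below, $I-T_kQ$ is invertible for all $k\in\C$ outside a discrete set. We call such $k$ \emph{regular}. For regular $k$ and $q\cdot\omega=0$ put
\begin{equation}\label{b}
b(k,\omega;p,q)=\int_{\R^3}\bigl\{(\epsilon-1)E\cdot q-(\mu-1)H\cdot(\omega\times q)\bigr\}e^{ik\omega\cdot x}\,dx .
\end{equation}
For $k>0$ the electric far field pattern satisfies $q\cdot E^\infty(-\omega)=k^2b(k,\omega;p,q)/(4\pi)$.

\begin{definition}
The medium has \emph{no backscattering} if $b(k,\omega;p,q)=0$ for all regular $k$ in some nonempty open interval of $]0,\infty[$, all $\omega$ in some nonempty open subset of $S^2$, and all $p,q$ orthogonal to $\omega$.
\end{definition}

Weston's argument is short in this notation. If $\epsilon=\mu$, the map $(E,H)\mapsto(H,-E)$ preserves solutions, so $b(k,\omega;\omega\times p,\omega\times q)=-b(k,\omega;p,q)$. If the medium is also radial, a quarter turn about $\omega$ gives the same relation with a plus sign. Hence $b=0$.

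\medskip
\noindent{\bf Problem.} Determine the bodies which have no backscattering.
\medskip

A \emph{homogeneous body} $(D,\epsilon_1,\mu_1)$ consists of a nonempty bounded open set $D$ and positive constants $(\epsilon_1,\mu_1)\ne(1,1)$. The corresponding medium equals $(\epsilon_1,\mu_1)$ in $D$ and $(1,1)$ elsewhere. We call $D$ a \emph{solid} if it is the interior of $\overline D$ and $\R^3\setminus\overline D$ is connected. A solid may have handles and several components.

\begin{theorem}\label{T1}
{\rm(i)} If $(D,\epsilon_1,\mu_1)$ has no backscattering, then $\epsilon_1=\mu_1$.

{\rm(ii)} Let $D$ be a solid with Lipschitz boundary. If $(D,n,n)$ has no backscattering for infinitely many $n>0$, then $D$ is a ball.
\end{theorem}

Thus a Lipschitz solid is either a ball, and then it is hidden for every $n$, or it is hidden for at most finitely many materials.

The second result concerns one fixed material. We say that $x_0$ is an \emph{elliptic first point} of $D$ for the direction $\omega$ if the following hold:
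\begin{itemize}
\item $x_0$ is the only point at which $\omega\cdot x$ attains its minimum over $\overline D$;
\item near $x_0$, the set $D$ is one side of a $C^2$ surface whose principal curvatures $\kappa_1,\kappa_2$ at $x_0$ are positive.
\end{itemize}

\begin{theorem}\label{T2}
Let $x_0$ be an elliptic first point of $D$ for $\omega$. Let $e_1,e_2$ be orthonormal principal directions belonging to $\kappa_1,\kappa_2$, with $e_1\times e_2=\omega$, and set $e=e_1+ie_2$. Then for the body $(D,n,n)$ we have
\begin{equation}\label{asym}
\lim_{\tau\to\infty}\tau^3e^{2\tau\omega\cdot x_0}\,b(i\tau,\omega;e,e)
=-\frac{\pi}{2}\Bigl(1-\frac1n\Bigr)^2\frac{\kappa_1-\kappa_2}{\sqrt{\kappa_1\kappa_2}} .
\end{equation}
\end{theorem}

\begin{corollary}\label{C1}
Assume that $\partial D$ is $C^2$ and that $(D,\epsilon_1,\mu_1)$ has no backscattering. Then $\epsilon_1=\mu_1$, and $\partial D$ contains a nonempty open piece of a sphere. If moreover $D$ is convex, or $\partial D$ is connected and real analytic, then $D$ is a ball.
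\end{corollary}

Together, the two theorems remove convexity for a single material of weak contrast. We write $D_j\to D$ in $C^2$ if $D_j=\Psi_j(D)$ for diffeomorphisms $\Psi_j$ of $\R^3$ which tend to the identity in $C^2$.

\begin{corollary}\label{C2}
Let $\mathcal D$ be a family of solids with $C^2$ boundaries which is sequentially compact for this convergence. There is $\delta>0$ such that, if $D\in\mathcal D$, $|\epsilon_1-1|<\delta$ and $(D,\epsilon_1,\mu_1)$ has no backscattering, then $\epsilon_1=\mu_1$ and $D$ is a ball.
\end{corollary}

The last result is for graded media and requires no regularity.

\begin{theorem}\label{T3}
Let $f,g$ be real, bounded, measurable and compactly supported, with $\int f\,dx\ne0$. Set $c=\int xf\,dx/\int f\,dx$. Let $\mathcal I$ be the open interval of those $t$ for which $1+tf$ and $1+tg$ have positive lower bounds. Assume that the set of $t$ for which $(\epsilon,\mu)=(1+tf,1+tg)$ has no backscattering has an accumulation point in $\mathcal I$. Then $f=g$ almost everywhere, and
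\begin{equation}\label{mean}
\int fh\,dx=h(c)\int f\,dx\quad\text{for all harmonic polynomials }h.
\end{equation}
If in addition
\begin{equation}\label{bal}
\int_{|x-c|<r}(x-c)f(x)\,dx=0\quad\text{for all }r>0,
\end{equation}
then $f$ is radial about $c$.
\end{theorem}

We add a few comments.

$\bullet$ Condition \eqref{bal} holds if $f$ is invariant under a group of isometries with exactly one fixed point, for instance if $f$ has a centre of symmetry.

$\bullet$ Dilating $D$ has the same effect as changing $k$. The results therefore also apply to similar bodies with a range of sizes, observed at one frequency.

$\bullet$ Theorem \ref{T3} and Lemma \ref{kugel} give Theorem \ref{T1}(ii) for solids with no boundary regularity, provided the values of $n$ accumulate in $]0,\infty[$.

$\bullet$ Using a large real parameter $\tau$ and an energy estimate to localize at the first reflection point is the technique of Ikehata's enclosure method. It was applied to penetrable obstacles for the Maxwell system in \cite{I}, under sign conditions which exclude $\epsilon_1=\mu_1$. For perfect conductors, $\kappa_1-\kappa_2$ is known to govern the first correction to physical optics \cite{FCB}.

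$\bullet$ We do not prove that the finite set of materials left by Theorem \ref{T1} is always empty. See Section 5.

Theorem \ref{T1} is proved in Section 2. The main step is Proposition \ref{P2}, which shows that the vanishing of the second Born term forces the mean value property \eqref{mean}. Section 3 contains the proofs of Theorem \ref{T2} and the corollaries. There the amplitude is written as a quadratic expression in the slope of $\partial D$, which is why two derivatives of the boundary suffice. Theorem \ref{T3} is proved in Section 4.

\section{Proof of Theorem 1.1}

\subsection{Continuation of the data}

Let $\mathcal G$ be the closed subspace of gradient fields in $L^2(\R^3)^3$, and let $\Pi$ be the orthogonal projection onto $\mathcal G$. The Fourier transform shows that $T_0(P,M)=(-\Pi P,-\Pi M)$.

\begin{lemma}\label{cont}
The operator $(I-T_kQ)^{-1}$ is meromorphic in $k\in\C$, and $k=i\tau$ is regular for every $\tau\ge0$. If the medium has no backscattering, then $b(k,\omega;p,q)=0$ for all regular $k\in\C$, all $\omega\in S^2$ and all $p,q$ orthogonal to $\omega$.
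\end{lemma}

\begin{proof}
The family $T_k$ is entire. The difference $T_k-T_0$ is compact on $L^2(\Omega)^6$, since its kernel is $O(|x-y|^{-2})$.

For $k=0$ the electric part of \eqref{LS}, with an arbitrary right-hand side $E_0$, reads $E=E_0+G$ on $\Omega$, where $G\in\mathcal G$ and $\Pi(\epsilon G)=-\Pi((\epsilon-1)E_0)$. This is uniquely solvable by the Lax--Milgram lemma. The magnetic part is the same. Thus $I-T_0Q$ is invertible, and the analytic Fredholm theorem applies.

Let $\tau>0$ and $u=T_{i\tau}Qu$. The right-hand side extends $u$ to a field $(E,H)\in L^2(\R^3)^6$ with $\nabla\times E=-\tau\mu H$ and $\nabla\times H=\tau\epsilon E$. Integration by parts gives $\int(\epsilon|E|^2+\mu|H|^2)\,dx=0$. Hence $i\tau$ is regular.

Finally, for fixed $p,q\in\C^3$, the function $b(k,\omega;\omega\times p,\omega\times q)$ is real analytic in $\omega$ and meromorphic in $k$. This gives the last assertion.
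\end{proof}

\subsection{The material constants}

We prove (i). For $a>0$ and a real unit vector $p$, consider the strictly convex functional
$$
J_{a,p}(G)=(a-1)\int_D|p+G|^2dx+\int_{\R^3}|G|^2dx
$$
on real fields $G\in\mathcal G$. Its minimizer satisfies
\begin{equation}\label{euler}
G_{a,p}=-(a-1)\,\Pi\bigl(1_D(p+G_{a,p})\bigr),
\end{equation}
which is \eqref{LS} for $k=0$. By \eqref{euler}, the minimum value is
$$
\alpha(a,p)=(a-1)\int_D(p+G_{a,p})\cdot p\,dx .
$$
Therefore $b(0,\omega;p,p)=\alpha(\epsilon_1,p)-\alpha(\mu_1,\omega\times p)$. Let $p_1$ be a real unit vector orthogonal to $\omega$, and let $p_2=\omega\times p_1$. Since $\alpha$ is even in $p$, Lemma \ref{cont} gives
\begin{equation}\label{sum}
\sum_{j=1}^2\{\alpha(\epsilon_1,p_j)-\alpha(\mu_1,p_j)\}=0 .
\end{equation}

If $a>a'$, then
$$
\alpha(a,p)-\alpha(a',p)\ge J_{a,p}(G_{a,p})-J_{a',p}(G_{a,p})=(a-a')\int_D|p+G_{a,p}|^2dx .
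$$
The last integral is positive: otherwise \eqref{euler} would give $G_{a,p}=0$, and then $p=0$. So $\alpha$ is strictly increasing in $a$, and \eqref{sum} yields $\epsilon_1=\mu_1$.

\subsection{The second Born term}

Let $f$ be real, bounded and supported in $\Omega$, and let $\epsilon=\mu=1+tf$. For fixed $k$ and small $t$, the Neumann series for \eqref{LS} gives
\begin{equation}\label{born}
b=tb^{(1)}+t^2b^{(2)}+O(t^3).
\end{equation}
Here $b^{(1)}=0$, because $p\cdot q=(\omega\times p)\cdot(\omega\times q)$, and $b^{(2)}$ is entire in $k$. Put
$$
F(\xi)=\int f(x)e^{i\xi\cdot x}dx,\qquad \xi\in\C^3 .
$$
We call $(\omega,e)\in S^2\times\C^3$ a \emph{circular pair} if $e\ne0$ and $e\cdot\omega=e\cdot e=0$.

\begin{proposition}\label{P1}
For every circular pair and every $k\in\C$,
$$
b^{(2)}(k,\omega;e,e)-b^{(2)}(-k,-\omega;e,e)
=-\frac{ik^3}{4\pi^2}\int_{S^2}(e\cdot\theta)^2F(k\omega+k\theta)F(k\omega-k\theta)\,d\theta .
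$$
\end{proposition}

\begin{proof}
We have $\omega\times e=-i\sigma e$ with $\sigma=1$ or $\sigma=-1$. Set $\varphi=fe^{ik\omega\cdot x}$ and $s=S_k\varphi$. The definition of $T_k$ gives
$$
T_k(\varphi e,-i\sigma\varphi e)=(W,-i\sigma W),\qquad
W=k^2se+\nabla(e\cdot\nabla s)+\sigma k\,\nabla s\times e .
$$
Since $e\cdot e=0$, it follows from \eqref{b} that
\begin{equation}\label{b2}
b^{(2)}(k,\omega;e,e)=2\int\varphi\; e\cdot W\,dx=2\int\varphi\,(e\cdot\nabla)^2S_k\varphi\,dx .
\end{equation}
This does not depend on $\sigma$. The substitution $(k,\omega)\mapsto(-k,-\omega)$ leaves $\varphi$ unchanged and replaces $S_k$ by $S_{-k}$. It remains to insert
$$
\Phi_k(x-y)-\Phi_{-k}(x-y)=\frac{ik}{8\pi^2}\int_{S^2}e^{ik\theta\cdot(x-y)}d\theta
$$
into the difference of the two expressions \eqref{b2}.
\end{proof}

Consequently, if $b^{(2)}$ vanishes identically, then
\begin{equation}\label{key}
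\int_{S^2}(e\cdot\theta)^2F(k\omega+k\theta)F(k\omega-k\theta)\,d\theta=0
\end{equation}
for all $k\in\C$ and all circular pairs. We exploit this by letting $k$ tend to zero while $\omega$ tends to infinity on the complex sphere.

\begin{proposition}\label{P2}
If $\int f\,dx\neq0$ and \eqref{key} holds, then $f$ satisfies \eqref{mean}.
\end{proposition}

\begin{proof}
A translation of $f$ multiplies the integrand of \eqref{key} by a factor independent of $\theta$. We may thus assume that $c=0$, that is, $\nabla F(0)=0$.

Let $v_1,v_2,v_3$ be a real orthonormal basis and set
$$
\omega(s)=v_1\cos s+v_2\sin s,\qquad e(s)=-v_1\sin s+v_2\cos s+iv_3 .
$$
For real $s$ this is a circular pair. The left-hand side of \eqref{key} is entire in $s$, so it vanishes for all $s\in\C$. Fix $\zeta\in\C\setminus\{0\}$ and put $\nu=v_1-iv_2$. Take $s=-i\log\Lambda$ and $k=2\zeta/\Lambda$, and let $\Lambda\to+\infty$. Then
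\begin{equation}\label{lim}
\xi:=k\omega(s)\longrightarrow\zeta\nu,\qquad ke(s)\longrightarrow i\zeta\nu,\qquad |e(s)|=O(\Lambda).
\end{equation}

The product $F(\xi+k\theta)F(\xi-k\theta)$ is even in $k$ for fixed $\xi$. Hence, uniformly for bounded $\xi$ and $\theta\in S^2$,
$$
F(\xi+k\theta)F(\xi-k\theta)=F(\xi)^2+k^2\bigl\{F\,(\theta\cdot\nabla)^2F-(\theta\cdot\nabla F)^2\bigr\}(\xi)+O(|k|^4).
$$
For $e=e(s)$ we still have $e\cdot e=0$, and therefore
$$
\int_{S^2}(e\cdot\theta)^2d\theta=0,\qquad
\int_{S^2}(e\cdot\theta)^2\,\theta\otimes\theta\,d\theta=\frac{8\pi}{15}\,e\otimes e .
$$
Thus \eqref{key} becomes
$$
\bigl\{F\,(ke\cdot\nabla)^2F-(ke\cdot\nabla F)^2\bigr\}(\xi)=O(|e|^2|k|^4)=O(\Lambda^{-2}).
$$
By \eqref{lim}, the entire function $\phi(\zeta)=F(\zeta\nu)$ satisfies $\phi\phi''=(\phi')^2$. Since $\phi(0)\ne0$ and $\phi'(0)=0$, it is constant. This means that
$$
\int f(x)(\nu\cdot x)^l\,dx=0,\qquad l\ge1 .
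$$
As the basis varies, the polynomials $(\nu\cdot x)^l$ span a nonzero rotation invariant subspace of the space $\mathcal H_l$ of homogeneous harmonic polynomials of degree $l$. Since $\mathcal H_l$ is irreducible, they span all of it. This proves \eqref{mean}.
\end{proof}

The next lemma is a form of the theorem of Aharonov, Schiffer and Zalcman \cite{ASZ}. We include a proof, which uses Kuran's kernel \cite{K}.

\begin{lemma}\label{kugel}
If $D$ is a solid and $f=1_D$ satisfies \eqref{mean}, then $D$ is a ball.
\end{lemma}

\begin{proof}
Let $c=0$. For a bounded measurable set $A$, the potential $U_A(x)=\int_A|x-y|^{-1}dy$ is $C^1$ on $\R^3$. Expanding $|x-y|^{-1}$ in harmonic polynomials of $y$, we get $U_D(x)=|D|/|x|$ for large $|x|$. By analyticity this holds on the connected set $\R^3\setminus(\overline D\cup\{0\})$. The closure of this set is $\R^3\setminus D$, and $U_D$ is bounded. Hence $0\in D$, and $U_D$ agrees with $|D|/|x|$ to first order on $\R^3\setminus D$.

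Let $B=\{|x|<r\}$ be the largest ball about $0$ contained in $D$. Choose $x_1\in\partial B\setminus D$, and put $A=D\setminus B$. Then $U_A=U_D-U_B$ agrees with $|A|/|x|$ to first order at $x_1$. So
$$
-\frac{|A|}{r}=U_A(x_1)+2x_1\cdot\nabla U_A(x_1)=\int_A\frac{|y|^2-r^2}{|x_1-y|^3}\,dy\ge0 .
$$
Thus $|A|=0$. Since $D$ is open, $D=B$.
\end{proof}

\subsection{Finishing the proof of Theorem 1.1}

The values of $n$ in (ii) may accumulate only at $0$ or $\infty$, so we need to understand the dependence on $n$ at these two points. In this subsection $T_k$ is regarded as an operator on $L^2(D)^6$. The following fact is known; compare \cite{FP}.

\begin{lemma}\label{gap}
If $\partial D$ is Lipschitz, the spectrum of the self-adjoint operator $T_0$ is contained in $\{-1\}\cup[-1+\eta,-\eta]\cup\{0\}$ for some $\eta\in\,]0,1/2[$.
\end{lemma}

\begin{proof}
Let $R$ and $R'$ be the restriction maps from $\mathcal G$ to $L^2(D)^3$ and to $L^2(\R^3\setminus\overline D)^3$. Each of the two blocks of $T_0$ equals $-RR^*$, and $R^*R+R'^*R'=I$. By the Sobolev extension theorem, the ranges of $R$ and $R'$ consist of all square integrable gradients on the respective open sets. These ranges are closed. Hence the spectra of $R^*R$ and $R'^*R'=I-R^*R$ do not accumulate at $0$. Since $RR^*$ and $R^*R$ have the same nonzero spectrum, the lemma follows.
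\end{proof}

Set $\lambda=1/(n-1)$. The values $0\le n\le\infty$ correspond to the compact arc
$$
\Gamma=(\R\cup\{\infty\})\setminus\,]-1,0[
$$
of the Riemann sphere. On $D$, equation \eqref{LS} gives $Qu=(\lambda-T_k)^{-1}u^i$. Fix $\omega,p,q$ and expand at $k=0$:
$$
b(k,\omega;p,q)=\sum_{m\ge0}b_m(\lambda)k^m .
$$
Each $b_m$ is a finite sum of matrix elements of products of $(\lambda-T_0)^{-1}$ and bounded operators independent of $\lambda$. The resolvent of a self-adjoint operator has a simple pole at an isolated point of the spectrum. By Lemma \ref{gap}, $b_m$ is therefore meromorphic on the connected set $(\C\cup\{\infty\})\setminus[-1+\eta,-\eta]$, which contains $\Gamma$.

By the hypothesis and Lemma \ref{cont}, $b_m$ has infinitely many zeros on $\Gamma$. Hence $b_m\equiv0$. The coefficient of $\lambda^{-2}$ in the expansion of $b_m$ at infinity is the $m$-th Taylor coefficient in $k$ of $b^{(2)}$ for $f=1_D$. Thus $b^{(2)}\equiv0$. Propositions \ref{P1} and \ref{P2} and Lemma \ref{kugel} now show that $D$ is a ball. \hfill$\Box$

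\section{Proof of Theorem 1.2}

We use coordinates $x=(y,z)\in\R^2\times\R$ along $e_1,e_2,\omega$, with origin $x_0$. This translation removes the exponential factor in \eqref{asym}. In a small ball $N$ about $0$, the set $D$ is given by $z>\gamma(y)$, where $\gamma$ is $C^2$ and
$$
\gamma(y)=\gamma_0(y)+o(|y|^2),\qquad \nabla\gamma(y)=\nabla\gamma_0(y)+o(|y|),\qquad
\gamma_0(y)=\tfrac12(\kappa_1y_1^2+\kappa_2y_2^2).
$$
We may assume that $\gamma\ge\gamma_0/2$ there. In this section $\|\cdot\|$ is the norm of $L^2(\R^3)$, and $c$, $C$ denote positive constants independent of $\tau$.

\subsection{A quadratic expression for the amplitude}

Define
$$
Lv=\nabla\times v-i\tau\epsilon v,\qquad \epsilon=1+(n-1)1_D ,
$$
on the space of $v\in L^2(\R^3)^3$ with $\nabla\times v\in L^2(\R^3)^3$. The curl is self-adjoint on this space, so $\operatorname{Im}\int Lv\cdot\overline v\,dx=-\tau\int\epsilon|v|^2dx$. The adjoint of $L$ satisfies the same identity with the opposite sign. Hence $L$ is invertible, and
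\begin{equation}\label{res}
\|L^{-1}\|\le C\tau^{-1},\qquad \int Lv\cdot w\,dx=\int v\cdot Lw\,dx .
\end{equation}

For $k=i\tau$ and $p=e$ we have $E^i=e^{-\tau z}e$. Since $\omega\times e=-ie$, we also have $H^i=-iE^i$ and $\nabla\times E^i=i\tau E^i$. Let $v$ solve
$$
Lv=i\tau(n-1)1_DE^i .
$$
Then $E=E^i+v$, $H=-iE$ is the solution of \eqref{LS}. As $E^i\cdot E^i=0$, formula \eqref{b} gives
\begin{equation}\label{quad}
b:=b(i\tau,\omega;e,e)=2(n-1)\int_Dv\cdot E^i\,dx=\frac{2}{i\tau}\int v\cdot Lv\,dx .
\end{equation}

Take $\chi\in C_0^\infty(N)$ equal to $1$ near $0$. On $D\cap N$ let $\psi=\gamma+n(z-\gamma)$, and put
$$
\rho=(n-1)\,\chi1_D\,(e\cdot\nabla\gamma)\,e^{-\tau\psi},\qquad V=-i\tau L^{-1}(\rho\,\omega).
$$

\begin{proposition}\label{P3}
As $\tau\to\infty$,
$$
b=-2\int\rho\;\omega\cdot V\,dx+O(e^{-c\tau}).
$$
\end{proposition}

\begin{proof}
Set $U=\chi1_D(e^{-\tau\psi}-e^{-\tau z})\,e$. This field is Lipschitz on $\R^3$, because $\psi=z$ on the graph of $\gamma$. We have $\nabla\psi=n\omega-(n-1)\nabla\gamma$ and $\nabla\gamma\times e=i(e\cdot\nabla\gamma)\omega$. Hence, in $D\cap N$,
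$$
L(e^{-\tau\psi}e)=i\tau(n-1)(e\cdot\nabla\gamma)e^{-\tau\psi}\omega,\qquad
L(e^{-\tau z}e)=-i\tau(n-1)E^i .
$$
Moreover $\psi\ge\min(1,n)z$, and $z$ has a positive lower bound on the part of $\overline D$ where $\chi\ne1$. It follows that
$$
LU=i\tau(n-1)1_DE^i+i\tau\rho\,\omega+r,\qquad \|r\|=O(e^{-c\tau}).
$$

Put $w=v-U$, so that $Lw=-i\tau\rho\,\omega-r$. The symmetry in \eqref{res} gives
$$
\int v\cdot Lv\,dx=\int w\cdot Lw\,dx+\int U\cdot(LU+2Lw)\,dx .
$$
The field $U$ is a multiple of $e$, and $e\cdot e=e\cdot\omega=0$. So the last integral equals $-\int U\cdot r\,dx$. Also $w=V-L^{-1}r$, and $\|U\|$, $\|\rho\|$, $\|V\|$ are bounded. The assertion now follows from \eqref{quad}.
\end{proof}

\subsection{Finishing the proof of Theorem 1.2}

For a function $\beta(Y,Z)$ write $\beta^\tau(y,z)=\tau^{-1/2}\beta(\sqrt\tau\,y,\tau z)$. Then $\|\beta^\tau\|=\tau^{-3/2}\|\beta\|$. Let $D_0=\{Z>\gamma_0(Y)\}$ and
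$$
\rho_0(Y,Z)=(n-1)\,1_{D_0}\,(\kappa_1Y_1+i\kappa_2Y_2)\,e^{-\gamma_0(Y)-n(Z-\gamma_0(Y))}.
$$

\begin{lemma}\label{scale}
As $\tau\to\infty$,
$$
\|\rho-\rho_0^\tau\|=o(\tau^{-3/2}),\qquad \|V-n^{-1}\rho_0^\tau\,\omega\|=o(\tau^{-3/2}).
$$
\end{lemma}

\begin{proof}
The functions $\sqrt\tau\,\rho(Y/\sqrt\tau,Z/\tau)$ tend to $\rho_0$ almost everywhere. They are supported in $\{Z\ge\gamma_0(Y)/2\}$ and bounded there by $C|Y|e^{-cZ}$. Dominated convergence gives the first estimate.

Let $\beta\in C_0^\infty(D_0)$. For large $\tau$ the support of $\beta^\tau$ lies in $D$, and so
$$
L(n^{-1}\beta^\tau\omega)=-i\tau\beta^\tau\omega+n^{-1}\nabla\beta^\tau\times\omega .
$$
The last term contains only derivatives in $y$, so its norm is $O(\tau^{-1})$. By \eqref{res},
$$
\|V-n^{-1}\beta^\tau\omega\|\le C\|\rho-\beta^\tau\|+O(\tau^{-2}),
$$
where $C$ does not depend on $\beta$. Therefore
$$
\limsup_{\tau\to\infty}\tau^{3/2}\|V-n^{-1}\rho_0^\tau\,\omega\|\le C\|\rho_0-\beta\| .
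$$
The right-hand side can be made arbitrarily small.
\end{proof}

Proposition \ref{P3} and Lemma \ref{scale} show that $\tau^3b\to-\frac2n\int\rho_0^2\,dY\,dZ$. Integrating first in $Z$, we find
$$
\int\rho_0^2\,dY\,dZ=\frac{(n-1)^2}{2n}\int_{\R^2}(\kappa_1^2Y_1^2-\kappa_2^2Y_2^2)\,e^{-\kappa_1Y_1^2-\kappa_2Y_2^2}\,dY
=\frac{\pi(n-1)^2}{4n}\,\frac{\kappa_1-\kappa_2}{\sqrt{\kappa_1\kappa_2}} .
$$
This proves \eqref{asym}. \hfill$\Box$

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{C1}]
By Theorem \ref{T1}(i), $\epsilon_1=\mu_1=n\ne1$. By Lemma \ref{cont} and \eqref{asym}, every elliptic first point is umbilic.

We recall why an umbilic $C^2$ patch with principal curvature $\kappa>0$ is spherical. Write it as a graph $x=(y,\gamma(y))$ over a square, with outer unit normal $\nu$. The equations $\partial_i\nu=\kappa\,\partial_ix$ give $\partial_i\nu_j=\kappa\delta_{ij}$ for $i,j=1,2$. Thus $\nu_j$ depends only on $y_j$, and $\kappa=\nu_1'(y_1)=\nu_2'(y_2)$ is constant. Then $x-\nu/\kappa$ is constant.

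A point of $\overline D$ farthest from the origin is an elliptic first point. Nearby points of $\partial D$ are elliptic first points as well. Indeed, $\partial D$ is strictly convex near that point, and the rest of $\overline D$ has positive distance from its tangent plane. Hence $\partial D$ contains an open piece of a sphere. If $\partial D$ is connected and analytic, it lies entirely on this sphere, and $D$ is a ball.

Now let $D$ be convex. Every point of positive Gauss curvature is then an elliptic first point. On a connected component of the set of such points, the principal curvatures equal one positive constant. By continuity of the curvature, this component is both open and closed in $\partial D$. So it is all of $\partial D$, and $D$ is a ball.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Suppose that no such $\delta$ exists. By Theorem \ref{T1}(i) there are bodies $(D_j,1+t_j,1+t_j)$ with no backscattering, such that $0\ne t_j\to0$ and no $D_j\in\mathcal D$ is a ball. We may assume that $D_j\to D\in\mathcal D$ in $C^2$, and that all $D_j$ lie in one ball $\Omega$.

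For fixed $k$, the remainder in \eqref{born} is uniform in $j$. So Lemma \ref{cont} shows that the second Born term of $1_{D_j}$ is $O(t_j)$. This term is continuous with respect to $f\in L^2(\Omega)$, and hence it vanishes for $f=1_D$. By Propositions \ref{P1} and \ref{P2} and Lemma \ref{kugel}, $D$ is a ball. Then $D_j$ is convex for large $j$, which contradicts Corollary \ref{C1}.
\end{proof}

\section{Proof of Theorem 1.3}

By Lemma \ref{cont}, $b(i\tau,\omega;p,q)$ is real analytic in $t\in\mathcal I$. Its zeros accumulate in $\mathcal I$, so it vanishes identically. Its Taylor coefficients at $t=0$ are entire in $k$, and thus they vanish for all $k$. The coefficient of $t$ is
$$
(p\cdot q)\int(f-g)e^{2ik\omega\cdot x}dx ,
$$
whence $f=g$. The coefficient of $t^2$ is then $b^{(2)}$. Propositions \ref{P1} and \ref{P2} give \eqref{key} and \eqref{mean}.

For the last assertion we need the kernel of the linearization of \eqref{key} at a constant.

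\begin{lemma}\label{poly}
Let $P$ be a homogeneous polynomial of degree $m$ such that
\begin{equation}\label{lin}
\int_{S^2}(e\cdot\theta)^2P(\omega+\theta)\,d\theta=0
\end{equation}
for all circular pairs. If $m$ is even, $P$ is radial. If $m$ is odd, $P(\xi)=(\xi\cdot\xi)^{(m-1)/2}\,d\cdot\xi$ for some $d\in\C^3$.
\end{lemma}

\begin{proof}
The homogeneous polynomials of degree $m$ form the direct sum of the spaces $(\xi\cdot\xi)^j\mathcal H_l$ with $2j+l=m$. These spaces are irreducible and pairwise inequivalent under rotations. The solutions of \eqref{lin} form an invariant subspace, which is thus a sum of some of them. It suffices to find, for each $l\ge2$, one element of $(\xi\cdot\xi)^j\mathcal H_l$ which violates \eqref{lin}.

Take $\omega=(0,0,1)$, $e=(1,i,0)$, $a=(i,0,1)$ and $P(\xi)=(\xi\cdot\xi)^j(a\cdot\xi)^l$. Then
\begin{equation}\label{Pexp}
P(\omega+\theta)=2^j(1+\omega\cdot\theta)^j(1+a\cdot\theta)^l .
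\end{equation}
For $v\in\C^3$ we have $\int_{S^2}e^{v\cdot\theta}d\theta=\Theta(v\cdot v)$, where $\Theta(w)=4\pi\sum_{r\ge0}w^r/(2r+1)!$. Apply $(e\cdot\nabla_v)^2$ and set $v=\alpha\omega+\beta a$. This gives
$$
\int_{S^2}(e\cdot\theta)^2e^{\alpha\,\omega\cdot\theta+\beta\,a\cdot\theta}\,d\theta=-4\beta^2\,\Theta''(\alpha^2+2\alpha\beta).
$$
Comparing Taylor coefficients, we see that all the moments $\int(e\cdot\theta)^2(\omega\cdot\theta)^r(a\cdot\theta)^s\,d\theta$ are real and nonpositive, and that the one with $(r,s)=(0,2)$ is negative. By \eqref{Pexp}, the integral in \eqref{lin} is negative when $l\ge2$.
\end{proof}

Assume \eqref{bal} and take $c=0$. Write $F=\sum_mF_m$, where
$$
F_m(\xi)=\frac{i^m}{m!}\int f(x)(x\cdot\xi)^m dx .
$$
We show by induction that each $F_m$ is radial. The term $F_0$ is a nonzero constant. Suppose that $F_0,\dots,F_{m-1}$ are radial. For $0<r<m$, the product $F_r(\omega+\theta)F_{m-r}(\omega-\theta)$ depends only on $\omega\cdot\theta$, so its integral against $(e\cdot\theta)^2$ is zero. The coefficient of $k^m$ in \eqref{key} therefore reduces to
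$$
2F_0\int_{S^2}(e\cdot\theta)^2F_m(\omega+\theta)\,d\theta=0 .
$$
If $m$ is even, Lemma \ref{poly} shows that $F_m$ is radial. If $m$ is odd, it shows that $F_m(\theta)=d\cdot\theta$ on $S^2$. By rotation invariance, with a constant $C_m$,
$$
\frac{4\pi}{3}\,d=\int_{S^2}F_m(\theta)\,\theta\,d\theta=C_m\int f(x)|x|^{m-1}x\,dx .
$$
The last integral vanishes by \eqref{bal}, so $F_m=0$. Thus $F$ is radial, and so is $f$. \hfill$\Box$

\section{Further problems}

The following questions are not answered by our proofs.

$\bullet$ Can a Lipschitz solid other than a ball have no backscattering for even one material? By Corollary \ref{C1}, a $C^2$ example would be nonconvex and would have a spherical piece on its boundary. Polyhedra are covered only by Theorem \ref{T1}.

$\bullet$ Can \eqref{bal} be dropped from Theorem \ref{T3}? The obstruction is the odd kernel in Lemma \ref{poly}. A positive answer would also cover homogeneous bodies with arbitrary cavities.

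$\bullet$ Lemma \ref{cont} uses an interval of frequencies. We do not know whether a nonspherical homogeneous body can be hidden from all directions at a single frequency.

\end{document}
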